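\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\parskip=\medskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Zh}{\hat{Z}}
\newcommand{\Ztr}{Z^{\rm tr}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\ust}{u^{\rm st}}
\newcommand{\ffr}{\phi^{\rm fr}}
\newcommand{\lcw}{\lambda_{\rm CW}}
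\newcommand{\zo}{z_{\rm o}}
\newcommand{\zu}{z_{\rm u}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\avv}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf A short construction of the $U(1)$-reducible connection
contribution\\ for links in rational homology spheres}

\bigskip
{\bf Abstract}
\end{center}
\begin{quotation}
We give a short proof of L.~Rozansky's theorem on the existence,
uniqueness, rationality and integrality of the $U(1)$-reducible connection
contribution for links in rational homology spheres. The case of links in
$S^3$ is proved along the way.

We define the invariant as a gaussian transform of a trace over Verma
modules and compare it with the trivial connection contribution by
expanding both at infinite framing. The proof needs neither stationary
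phase integrals over adjoint orbits nor algebraically split surgery links.
\end{quotation}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

If the colored Jones polynomial of a knot is expanded in $h=q-1$ at fixed
$t=q^\alpha$, where $\alpha$ is the color, then its coefficients are
rational functions of $t$ with powers of the Alexander polynomial as
denominators~\cite{RoB}. Rozansky found an analog of this expansion for
links in $S^3$ in~\cite{RoI}, and for links in rational homology spheres
($\QQ$HS) in~\cite{RoII}. It is called the \emph{$U(1)$-reducible
connection contribution}, or the $U(1)$-RC invariant. The main theorem
of~\cite{RoII} characterizes it by its relation to the trivial connection
contribution (TCC) and describes its denominators.

The proof in~\cite{RoII} starts from the results of~\cite{RoI}. It builds a
second version of the invariant by stationary phase on a product of adjoint
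orbits, relates the Hessian to the Alexander--Conway function and derives a
surgery formula. For integrality it passes to algebraically split surgery
links by adding lens spaces, whose orders are controlled by a lemma of
T.~Ohtsuki. We know of no other proof. The diagrammatic version~\cite{RoU}
again rests on stationary phase, while the later treatments
\cite{BV,GW,Pa} of the rational expansion deal with a single large color in
$S^3$.

Here we prove the whole theorem directly from the $R$-matrix, without using
the results of~\cite{RoI} or~\cite{RoII}. Several ideas are borrowed. The
$R$-matrix was written as a differential operator applied to a parametrized
Burau matrix in~\cite{RoB} (see also \cite{GW,Pa}), and traces over Verma
modules with auxiliary parameters appear in~\cite{RoI}. Uniqueness through
successive reductions, the extra link component, the shape of the surgery
formula, the comparison of coprime denominators and the passage from two
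components to one come from \cite{RoI,RoII}. Our gaussian transform is the
Laplace transform of~\cite{BBL} for a non-diagonal form. Polar coordinates
and a small perturbation of framings were used in~\cite[Section~4]{RoF}.

The steps which we believe to be new are the comparison with the TCC
invariant at infinite framing (Proposition~\ref{p:tcc}), the formal proof
that the choice of an open strand is irrelevant
(Proposition~\ref{p:base}), and the removal of spurious denominators by
handle slides (Proposition~\ref{p:int}). They let us take the surgery
formula, for an arbitrary linking matrix, as the definition.

\subsection{Notations, definitions and basic properties}

\subsubsection{Quantum notations and formal series}

We put $q=e^\hbar=1+h$, $\{x\}=q^{x/2}-q^{-x/2}$ and $[x]=\{x\}/\{1\}$. A
letter without its index stands for the whole tuple. To a variable color
$\alpha_i$ we attach $a_i=\hbar\alpha_i$ and $t_i=q^{\alpha_i}=e^{a_i}$.
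Monomials in $t$ may have rational exponents, and $\doteq$ means equality up
to a sign and a monomial.

A \emph{series} is a Laurent series in $h$ whose coefficients are quotients
of linear combinations of monomials. It is \emph{regular} along a linear
subspace of the $a$-space, such as $t_j=1$, if each coefficient can be
written with a denominator that does not vanish identically there. In that
case a substitution such as $t_j=q^\beta$ is defined by Taylor expansion. We
also use \emph{gaussian series} $q^{G(\alpha)}F$, where $F$ is a series and
$G$ is a polynomial over $\QQ$ of degree at most $2$. The terms of degree at
most $1$ may be moved from $G$ into $F$.

For a non-zero element $D$ of a domain $\cA$ let
\[
\cR(D;\cA)=\Big\{\sum_{n\ge0}\frac{p_n}{D^{2n+1}}\,h^n\ :\ p_n\in\cA\Big\}.
\]

\begin{lemma}\label{l:sub}
Let $w$ be a tuple of variables, $D\in\cA[w^{\pm1}]$ and
$D_0=D|_{w=1}\ne0$. Expand $f\in\cR(D;\cA[w^{\pm1}])$ as
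$\sum_m f_m(w-1)^m$. If $\omega_m\in h^{\lceil|m|/2\rceil}\cA[[h]]$, then
$\sum_m f_m\omega_m\in\cR(D_0;\cA)$.
\end{lemma}
\proof The coefficient of $h^n$ in $f_m$ has the denominator
$D_0^{2n+1+|m|}$. It contributes to $h^{n'}$ only if $2n'\ge2n+|m|$.\qed

\subsubsection{Topological notations}

Let $M$ be an oriented $\QQ$HS, $h_1=|H_1(M;\ZZ)|$ and
$\Lambda=\ZZ[1/h_1]$. If $c\in\Lambda$, then all $\binom cn$ lie in
$\Lambda$, so $q^c\in\Lambda[[h]]$.

Let $\cL,\cL'\subset M$ be disjoint oriented links. We number the components
$\cL_i$ of $\cL$ by $1\le i\le L$ and give them variable colors $\alpha_i$.
The components $\cL_j$ of $\cL'$ have numbers $j>L$ and positive integer
colors $\beta_j$. For any component, $\nu_i$ is its color minus one and
$o_i$ is its order in $H_1(M;\ZZ)$. The linking numbers in $M$ are
$l_{ij}\in o_i^{-1}\ZZ$, and $\cL_{(j)}$ is $\cL$ without $\cL_j$. We put
\[
s_j=\prod_{i\le L,\ i\ne j}t_i^{\,l_{ij}},\qquad
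A=\Lambda[t_1^{\pm1/o_1},\ldots,t_L^{\pm1/o_L}].
\]

We fix an arbitrary oriented framed link $\cL^s\subset S^3$ on which surgery
gives $M$. It has $L^s$ components with colors $\gamma_r$ and variables
$u_r=q^{\gamma_r}$. Its linking matrix $B$ has signature $\sigma$, and
$|\det B|=h_1$. Place $\cL\cup\cL'$ in $S^3\setminus\cL^s$. Let $C_i$ be the
vector of linking numbers of $\cL_i$ with $\cL^s$ in $S^3$, and let
$c_i=B^{-1}C_i$. Then $o_ic_i$ is an integer vector, and
\begin{equation}\label{e:lk}
l_{ij}=l_{ij}^{S^3}-C_i\cdot c_j,\qquad
\ust_r:=\prod_{i\le L}t_i^{-c_{ir}}\in A .
\end{equation}
Sliding $\cL_i$ over $\cL^s$ is an isotopy in $M$. By such slides we can add
any integer vector to $c_i$.

\subsubsection{Alexander--Conway function}

We use the following classical properties of the Alexander--Conway function
$\nabla=\nabla(\cL,M;t)$, see \cite{BL,Les,Tu}. The normalization is that
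of~\cite{RoII}. Put $\Delta=1$ if $L=0$,
$\Delta=(t_1^{1/2o_1}-t_1^{-1/2o_1})\nabla$ if $L=1$, and $\Delta=\nabla$ if
$L\ge2$.
\begin{itemize}
\item[(A1)] If no $\ust_r$ equals $1$, then
$\nabla(\cL\cup\cL^s,S^3;t,\ust)\doteq\nabla(\cL,M;t)\prod_r(1-1/\ust_r)$.
\item[(A2)] $\nabla(t^{-1})=(-1)^L\nabla(t)$. Reversing $\cL_j$ turns
$\nabla$ into $-\nabla|_{t_j\to1/t_j}$.
\item[(A3)] If $L\ge2$, then
$\nabla(\cL)|_{t_j=1}=(s_j^{1/2}-s_j^{-1/2})\nabla(\cL_{(j)})$.
\item[(A4)] $\Delta\in\ZZ[t^{\pm1/2o}]$ is a monomial times an element of
$\ZZ[t^{\pm1/o}]$, so $\Delta^2\in A$. For a knot $\Delta(1)=h_1/o_1$, and
for an unknot in a ball $\Delta=h_1$.
\end{itemize}

We call $\cL_j\subset\cL$ \emph{removable} if either $L=1$, or $s_j\ne1$ and
$\nabla(\cL_{(j)})\not\equiv0$. For a series $F$ regular along $t_j=1$ and a
positive integer $k$ we define the \emph{reduction}
\begin{equation}\label{e:red}
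\Red_j^kF=\begin{cases}
\sum_{\mu=\pm1}\mu\,s_j^{\mu k/2}\,F|_{t_j=q^{\mu k}}&\text{if }L\ge2,\\
F|_{t_j=q^k}&\text{if }L=1.\end{cases}
\end{equation}
An \emph{auxiliary knot} is a knot $\cL_0$ in the complement of
$\cL\cup\cL'$ with $l_{0i}\neq0$ for all $i$, for example a band sum of
meridians. By (A3) and (A4), every sublink of $\cL_0\cup\cL\cup\cL'$ which
contains $\cL_0$ has $\nabla\not\equiv0$, and all its other components are
removable.

\subsubsection{The TCC invariant}

The TCC invariant enters the statement of the theorem, so we recall its
definition. For a non-degenerate symmetric matrix $S$ let
\[
\av{g}_S=\exp\big(-\hbar^{-1}\partial_\gamma\cdot S^{-1}\partial_\gamma\big)
\,g\,\Big|_{\gamma=0}
\]
be the normalized average with the weight $q^{\gamma\cdot S\gamma/4}$. Let
$\avv{g}_S$ be the same average over vectors
$\vec\gamma_r\in\mathbb{R}^3$, with the weight
$q^{\sum S_{rr'}\vec\gamma_r\cdot\vec\gamma_{r'}/4}$.

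Let $J$ be the colored Jones polynomial of the zero-framed link
$\cL\cup\cL'\cup\cL^s\subset S^3$, normalized to $[\alpha]$ for the unknot.
It is a power series in $\hbar$ whose coefficients are polynomials in the
colors. The Reshetikhin formula writes it as a mean value over spheres,
\begin{equation}\label{e:resh}
J=\Big(\prod_r\gamma_r\Big)\mathop{\rm mean}_{|\vec\gamma_r|=\gamma_r}
\Big(q^{\frac14\sum_{r\ne r'}B_{rr'}\vec\gamma_r\cdot\vec\gamma_{r'}}\,
\Psi\Big),\qquad\Psi\in\CC[\alpha,\beta,\vec\gamma\,][[\hbar]],
\end{equation}
where the coefficient of $\hbar^n$ in $\Psi$ has degree at most $3n/2$ in
$\vec\gamma$. Because of this bound one can average term by term and define
\begin{gather}
\Ztr_{\alpha,\beta}(\cL\cup\cL',M)=h_1^{-3/2}q^{\ffr}\avv{\tilde\Psi}_B,
\qquad
\tilde\Psi=\Psi\prod_r\frac{\{|\vec\gamma_r|\}}{\hbar|\vec\gamma_r|},
\label{e:tcc}\\
\ffr=\tfrac14(3\sigma-\operatorname{tr}B)
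+\tfrac14\sum_i(C_i\cdot c_i)\,\nu_i(\nu_i+2).\notag
\end{gather}
This is the definition used in~\cite{RoII}, with $\hbar=2\pi i/K$ and with
the gaussian normalization constants multiplied out.

As in~\cite{RoII}, we take the following as known \cite{RoF,BGRT}. The series
$\Ztr\in\CC[\alpha,\beta][[h]]$ is an invariant of the unoriented link in
$M$. It is odd in each color, and a component of color $1$ may be erased.
Its constant term is $h_1^{-3/2}$ times the product of the colors. Finally,
for the empty link
\begin{equation}\label{e:cw}
\Ztr(M)=h_1^{-3/2}\big(1+3\lcw(M)\,h+O(h^2)\big),
\end{equation}
where $\lcw$ is the Casson--Walker invariant in Walker's normalization
\cite{Mu,Oh,RoP}. We need eq.~\eqref{e:cw} only to identify one constant.

\subsection{Results}

The following is the main theorem of~\cite{RoII}, the first theorem of its
subsection~1.3.

\begin{theorem}[Rozansky]\label{t:main}
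Consider all triples $(\cL,\cL',M)$ in which $\cL$ is empty or
$\nabla(\cL,M;t)\not\equiv0$. There is a unique family of invariants
\begin{equation}\label{e:ring}
P_{\beta;n}(\cL,\cL',M;t)\in\ZZ[t^{\pm1/2o},1/2h_1],\qquad n\ge0,
\end{equation}
with Taylor coefficients at $t=1$ in $\QQ[\beta]$, such that the series
\begin{equation}\label{e:Z}
\Zh_\beta(\cL,\cL',M)=\sum_{n\ge0}\frac{P_{\beta;n}}{\Delta^{2n}}\,h^n\times
\begin{cases}h_1^{-3/2}&\text{if }L=0,\\
h^{-1}h_1^{-1/2}\,\nabla^{-1}&\text{if }L\ge1\end{cases}
\end{equation}
satisfy three conditions:
\begin{itemize}
\item[\rm(1)] $\Zh_\beta(\varnothing,\cL',M)=\Ztr_\beta(\cL',M)$.
\item[\rm(2)] A component of $\cL'$ of color $1$ may be erased.
\item[\rm(3)] If $\cL_j$ is removable, then
$\Zh_{k,\beta}(\cL_{(j)},\cL_j\cup\cL',M)=\Red_j^k\Zh_\beta(\cL,\cL',M)$.
\end{itemize}
These invariants do not depend on the orientation of $\cL'$. Moreover:
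\begin{itemize}
\item[\rm(4)] $P_{\beta;n}(t^{-1})=P_{\beta;n}(t)$, and reversing
$\cL_j\subset\cL$ replaces $t_j$ by $t_j^{-1}$ in $P_{\beta;n}$.
\item[\rm(5)] $P_{\beta;0}=\prod_{j>L}
(s_j^{\beta_j/2}-s_j^{-\beta_j/2})/(s_j^{1/2}-s_j^{-1/2})$, where a factor
with $s_j=1$ means $\beta_j$.
\item[\rm(6)] The Taylor coefficients of $P_{\beta;n}$ are odd in each
$\beta_j$. If all $\beta_j$ are odd numbers, then
$P_{\beta;n}\in\ZZ[t^{\pm1/o},1/2h_1]$.
\item[\rm(7)] Put $\Phi=\prod_{j>L}s_j^{\nu_j/2}$ and
$\phi=3\lcw(M)+\phi_0$, where
\[
\phi_0=\frac12\Big(L+\sum_{i<j\le L}l_{ij}+\sum_{L<i<j}l_{ij}\nu_i\nu_j
-\sum_{i\le L<j}l_{ij}\nu_j-\sum_{j>L}\nu_j\Big).
\]
Then
\begin{equation}\label{e:Pp}
\sum_{n\ge0}\frac{P_{\beta;n}}{\Delta^{2n}}\,h^n
=q^\phi\,\Phi\sum_{n\ge0}\frac{P'_{\beta;n}}{\Delta^{2n}}\,h^n,
\qquad P'_{\beta;n}\in A=\ZZ[t^{\pm1/o},1/h_1],
\end{equation}
and the Taylor coefficients of $P'_{\beta;n}$ at $t=1$ lie in $\QQ[\beta]$.
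\end{itemize}
\end{theorem}

The surgery formula of~\cite{RoII} comes as a by-product
(Remark~\ref{r:surg}). The remaining theorem of that paper interprets $\Zh$
as a stationary phase contribution to the Reshetikhin integral. We neither
use nor reprove it.

The proof goes as follows. In Section~\ref{s:braid} we take a graded trace
of a braid over Verma modules. MacMahon's formula makes it rational, and
condition~(3) expresses the fact that a finite-dimensional module is a
quotient of one Verma module by another. In Section~\ref{s:surg} we apply a
gaussian transform in the colors of $\cL^s$ and check that for a knot the
result is $\Ztr$. Reduction is injective, so this gives invariance and
uniqueness for all links. The transform preserves integrality, but it leaves
some extra binomials in the denominators. These depend on the presentation
while the invariant does not, so they cancel (Section~\ref{s:int}).

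\section{The $U(1)$-RC series of a closed braid}\label{s:braid}

In this section $M=S^3$ and there is no surgery link.

\subsection{The definition of the trace}

For an integer $\alpha$, the Verma module $W_\alpha$ of quantum $sl_2$ has a
basis $e_m$, $m\ge0$, with
\[
\mathsf He_m=(\alpha-1-2m)e_m,\qquad\mathsf Fe_m=e_{m+1},\qquad
\mathsf Ee_m=[m][\alpha-m]e_{m-1}.
\]
For $k>0$ the vectors $e_{m+k}\in W_k$ are the standard basis of a submodule
$W_{-k}$. The quotient is the $k$-dimensional module $V_k$. A positive
crossing acts by ${\rm flip}\circ\mathsf R$ and a negative one by
$\mathsf R^{-1}\circ{\rm flip}$, where \cite[Chapter~4]{OhB}
\[
\mathsf R=q^{\mathsf H\otimes\mathsf H/4}\,\mathsf X_+,\qquad
\mathsf R^{-1}=\mathsf X_-\,q^{-\mathsf H\otimes\mathsf H/4},\qquad
\mathsf X_\pm=\sum_{n\ge0}q^{\pm n(n-1)/4}\frac{(\pm\{1\})^n}{[n]!}\,
\mathsf E^n\otimes\mathsf F^n .
\]

Let $\cL\cup\cL'$ be the closure of an $N$-strand braid whose first strand
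belongs to $\cL_1$. Put $W_{\alpha_i}$ on the strands of $\cL$ and
$V_{\beta_j}$ on those of $\cL'$, and let $\hat b$ be the operator of the
braid. Let $x_2,\ldots,x_N$ be variables and $x_1=0$. We define
\begin{equation}\label{e:trace}
\cJ=[\alpha_1]\,q^{-\frac14\sum_i{\rm wr}_i\,\nu_i(\nu_i+2)}\sum_m x^m\,
\big\langle e_m\big|\big(1\otimes(q^{\mathsf H/2})^{\otimes(N-1)}\big)\,
\hat b\,\big|e_m\big\rangle .
\end{equation}
Here $e_m=e_{m_1}\otimes\cdots\otimes e_{m_N}$, the bracket is a diagonal
matrix entry, and ${\rm wr}_i$ is the self-writhe of $\cL_i$. Only $m_1=0$
contributes. We write $x=1$ for $x_2=\cdots=x_N=1$. If all the modules are
replaced by finite-dimensional ones, then $\cJ$ is a polynomial in $x$, and
$\cJ|_{x=1}$ is the usual formula for $J$ with one strand left open.

Let $x_{[j]}$ be the product of the variables $x_r$ over the strands of
$\cL_j$. In particular, $x_{[1]}=0$.

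\begin{lemma}\label{l:bgg}
If $W_{\alpha_j}$ is replaced by $V_k$, then $\cJ$ becomes
$\cJ|_{\alpha_j=k}-x_{[j]}^k\,\cJ|_{\alpha_j=-k}$.
\end{lemma}
\proof Take $\alpha_j=k$. Since $W_{-k}$ is a submodule, an index $\ge k$ on
a strand of $\cL_j$ stays $\ge k$ along that strand. The braid permutes
these strands cyclically. Hence a diagonal entry vanishes unless their
indices are all $<k$ or all $\ge k$. The entries of the first kind give the
trace for $V_k$. Those of the second kind give
$x_{[j]}^k\cJ|_{\alpha_j=-k}$, because $\nu_j(\nu_j+2)=\alpha_j^2-1$ is an
even function of $\alpha_j$.\qed

\subsection{Rational expressions}

We rescale the basis to
$z^m=q^{-\frac12\sum_{r<r'}\nu_{(r)}m_{r'}}e_m$, where $\nu_{(r)}$ is the
highest weight at position $r$, and regard $z^m$ as a monomial in
$z_1,\ldots,z_N$. This does not change the diagonal entries of $\hat b$.
Consider a crossing of sign $\pm$. Let $\zo$ and $\zu$ be the variables of
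the positions where the upper and the lower strand enter, let
$\nu_{\rm o},\nu_{\rm u}$ be their highest weights, and put
$t=q^{\nu_{\rm o}+1}$. Substituting the action of $\mathsf H,\mathsf E,
\mathsf F$ into $\mathsf R^{\pm1}$, we find that the crossing sends
$\zo^m\zu^{m'}$ to $q^{\pm\nu_{\rm o}\nu_{\rm u}/4}$ times
\begin{equation}\label{e:cross}
\sum_{n=0}^m\binom mn_{\!q}\,\zo^{m'+n}\zu^{m-n}\times
\begin{cases}
q^{(m-n)m'}(q/t)^{m'}\prod_{r=0}^{n-1}(1-q^{m-r}/t)&(+),\\[2pt]
q^{-mm'}(t/q)^{m'}\prod_{r=0}^{n-1}(1-q^{r-m}t)&(-),
\end{cases}
\end{equation}
where $\binom mn_q\in\ZZ[q]$ is the Gauss binomial coefficient. Let
$T\in\ZZ[t^{\pm1},q^{\pm1}][[x]]$ be the sum over $m$ of $(x/q)^m$ times the
diagonal entry at $z^m$ of the product of the operators~\eqref{e:cross}.
Collecting the scalar factors gives
\begin{equation}\label{e:JT}
\cJ=q^{Q+1}\,\frac{1-t_1^{-1}}h\,T,\qquad
Q=\frac12\sum_{i<j}l_{ij}\nu_i\nu_j+\frac12\sum_id_i\nu_i,
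\end{equation}
where $d_i=N_i-{\rm wr}_i$ and $N_i$ is the number of strands of $\cL_i$.
Each $d_i$ is odd, since these strands are permuted by an $N_i$-cycle.

At $q=1$ the operator~\eqref{e:cross} is the linear substitution
\begin{equation}\label{e:burau}
\zo\mapsto(1-t^{\mp1})\zo+\zu,\qquad\zu\mapsto t^{\mp1}\zo .
\end{equation}
Erase the strands of $\cL'$, let $U$ be the product of the
matrices~\eqref{e:burau} for the remaining braid, and put
$D_\cL(t,x)=\det(1-{\rm diag}(x)\,U)$ and $D_\varnothing=1$. Then
\begin{gather}
D_\cL|_{x=1}\doteq(1-t_1^{-1})\,\nabla(\cL,S^3;t),\label{e:D1}\\
D_\cL|_{t_j=1}=(1-x_{[j]}/s_j)\,D_{\cL_{(j)}}.\label{e:D2}
\end{gather}
Indeed, up to transposition, a diagonal conjugation and $t\to t^{-1}$, the
colored Burau matrix $U$ is the abelianized Fox Jacobian of the braid. So
eq.~\eqref{e:D1} is the classical formula for a minor of the Alexander
matrix \cite{BZ,Mo}. For eq.~\eqref{e:D2}, note that at $t_j=1$ the
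variables of the strands of $\cL_j$ span an invariant subspace. There $U$ is
a weighted cycle of total weight $1/s_j$, while on the quotient it is the
matrix of $\cL_{(j)}$.

\begin{proposition}\label{p:rat}
$T\in\cR(D_\cL;\ZZ[t^{\pm1},x])$, and
\[
T|_{h=0}=\frac1{D_\cL}\prod_{j>L}\ \sum_{m=0}^{\beta_j-1}(x_{[j]}/s_j)^m .
\]
\end{proposition}
\proof First let $\cL'$ be empty. By the $q$-binomial theorem, the
expression~\eqref{e:cross} equals
\[
\sum_{k_1+k_2+k_3=m}\Theta_\pm(k)\,\frac{m!}{k_1!\,k_2!\,k_3!}\;
\zo^{k_1}(-t^{\mp1}\zo)^{k_2}\,\zu^{k_3}\,(t^{\mp1}\zo)^{k_4},
\qquad k_4=m',
\]
where
\begin{gather*}
\Theta_\pm(k)=\frac{q^{g_\pm}\,\theta(m)}{\theta(k_1)\theta(k_2)\theta(k_3)},
\qquad\theta(m)=\prod_{r=1}^m\frac{q^r-1}{r\hbar},\\
g_+=(k_3+1)(k_2+k_4)+\tbinom{k_2}2,\qquad
g_-=-(m+1)(k_2+k_4)+\tbinom{k_2+1}2 .
\end{gather*}
The coefficient of $\hbar^n$ in $\log\theta(m)$ is a rational multiple of
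$\sum_{r\le m}r^n$, which is a polynomial in $m$ of degree $n+1\le2n$.
Therefore $\Theta_\pm=1+O(h)$, and its coefficient of $h^n$ is a polynomial
in $k$ of degree at most $2n$.

Give each crossing its own parameters $y_1,\ldots,y_4$, and let $U(y)$ be the
product of the substitutions
$\zo\mapsto(y_1-y_2t^{\mp1})\zo+y_3\zu$, $\zu\mapsto y_4t^{\mp1}\zo$. By
MacMahon's master theorem, the diagonal entries of this substitution on the
monomials $z^m$ have the generating function
$1/\det(1-{\rm diag}(x)U(y))$. Hence
\[
T=q^{-\sum_rx_r\partial_{x_r}}\prod_{\rm crossings}\Theta_\pm(y\partial_y)\
\frac1{\det(1-{\rm diag}(x)\,U(y))}\,\bigg|_{y=1}.
\]
The coefficient $T_n$ of $h^n$ involves at most $2n$ derivatives, so
$D_\cL^{2n+1}T_n\in\QQ[t^{\pm1},x]$. It has integer coefficients because
$T_n\in\ZZ[t^{\pm1}][[x]]$. Also $T_0=1/D_\cL$.

Now we use induction on the number of components of $\cL'$. Let $T^+$ be the
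sum $T$ in which one component $\cL_j$ is moved from $\cL'$ to $\cL$. By
Lemma~\ref{l:bgg} and eq.~\eqref{e:JT}, for some integer $e$,
\[
T=T^+|_{t_j=q^{\beta_j}}
-q^e\,(x_{[j]}/s_j)^{\beta_j}\,T^+|_{t_j=q^{-\beta_j}}.
\]
The substitutions may be made in the rational form of $T^+$, since its
denominators are invertible in $\ZZ[t^{\pm1},t_j^{\pm1}][[x]]$. With
eq.~\eqref{e:D2} this gives the formula for $T_0$. By Lemma~\ref{l:sub} it
also shows that $D_\cL^{2n+1}T_n$ is a polynomial divided by
$(1-x_{[j]}/s_j)^{2n+1}$. Expand this quotient in the variables $x_r$ of the
strands of $\cL_j$. Each coefficient is a polynomial in the other $x_r$ over
$\ZZ[t^{\pm1}]$. Only finitely many coefficients are non-zero, because
$V_{\beta_j}$ is finite-dimensional. So the quotient is a polynomial.\qed

If $\nabla(\cL,S^3)\not\equiv0$, then by eq.~\eqref{e:D1} we can set $x=1$
in each $T_n$. Eq.~\eqref{e:JT} then defines a gaussian series
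\[
I(\cL,\cL')=\cJ|_{x=1},
\]
which for the moment depends on the braid.

\begin{corollary}\label{c:S3}
{\rm(a)} The strands of a component of $\cL'$ of color $1$ may be erased.

\noindent{\rm(b)} If $j\ne1$ and $D_\cL|_{x=1,\,t_j=1}\not\equiv0$, then for
the color $k$ on $\cL_j$ we have
$I(\cL_{(j)},\cL_j\cup\cL')=\sum_{\mu=\pm1}\mu\,I(\cL,\cL')|_{\alpha_j=\mu k}$.

\noindent{\rm(c)} If $L=1$, then $I$ is regular at $t_1=1$ and
$I|_{t_1=q^{\alpha_1}}=J$.
\end{corollary}
\proof The module $V_1$ is trivial, which gives (a). For (b) and (c) set
$x=1$ in Lemma~\ref{l:bgg}. This commutes with the substitutions
$t_j=q^{\pm k}$ because $D_\cL|_{x=1,\,t_j=1}\not\equiv0$. In case (c) this
value is $1$ by eq.~\eqref{e:D2}.\qed

\section{Surgery formula and invariance}\label{s:surg}

In this section $L\ge1$ and $\nabla(\cL,M)\not\equiv0$.

\subsection{A definition by surgery}

Let $G(\alpha,\gamma)$ be a quadratic polynomial whose part of degree $2$ in
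$\gamma$ is $\frac14\gamma\cdot B\gamma$, and let $\gamma^*(\alpha)$ be its
critical point in $\gamma$. In our applications
$q^{\gamma^*(\alpha)}=\ust q^{\gamma^*(0)}$. For a series $f(t,u)$ regular
along $u=\ust$ we define the \emph{gaussian transform}
\begin{equation}\label{e:int}
\int q^Gf=q^{G(\alpha,\gamma^*)}\,
\big(e^{-\hbar\,\partial\cdot B^{-1}\partial}f\big)\Big|_{u=q^{\gamma^*}},
\qquad\partial_r=u_r\frac\partial{\partial u_r}.
\end{equation}
It does not change when a factor $u^n=q^{n\cdot\gamma}$ is moved from $f$
into $q^G$. Indeed, this moves $\gamma^*$ by $-2B^{-1}n$ and adds
$n\cdot\gamma^*-n\cdot B^{-1}n$ to the critical value, while
\[
e^{-\hbar\,\partial\cdot B^{-1}\partial}\circ u^n
=u^n\,q^{-n\cdot B^{-1}n}\,e^{-2\hbar\,n\cdot B^{-1}\partial}\,
e^{-\hbar\,\partial\cdot B^{-1}\partial}.
\]
By the chain rule, the transform commutes with a substitution $\alpha_j=k$
whenever $f$ is regular along $\{t_j=1,\ u=\ust\}$.

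\begin{definition}\rm
A \emph{presentation} $\pi$ of $(\cL,\cL')$ \emph{based at} $\cL_1$ consists
of a placement of $\cL\cup\cL'$ in $S^3\setminus\cL^s$ for which $C_1$ and
$c_1$ have no zero entries, and of a braid with the closure
$\cL\cup\cL'\cup\cL^s$ whose first strand belongs to $\cL_1$. The series
$Z^\pi$ is defined by
\begin{equation}\label{e:surg}
q^{\frac12\sum_{i<j\le L}l_{ij}\alpha_i\alpha_j}\,Z^\pi
=\det(-B)\,h_1^{-3/2}\,q^{\ffr}\int q^{\frac14\sum_rB_{rr}\gamma_r^2}
\prod_r\{\gamma_r\}\;I(\cL\cup\cL^s,\cL').
\end{equation}
\end{definition}

Presentations exist by Alexander's braiding theorem, because slides can move
$c_1$ off any finite union of hyperplanes. Let $D(t,u)$ denote
$D_{\cL\cup\cL^s}|_{x=1}$. By eq.~\eqref{e:D1} and (A1),
\begin{equation}\label{e:E}
D_0:=D(t,\ust)\doteq E\,\nabla(\cL,M;t),\qquad
E=(1-t_1^{-1})\prod_r(1-1/\ust_r).
\end{equation}
This is not zero, so the right side of eq.~\eqref{e:surg} is defined. Let
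$v$ be the diagonal of $B$, viewed as a vector, and put
\[
\kappa=\tfrac34\sigma+\tfrac12L^s-\tfrac14\,v\cdot B^{-1}v .
\]

\begin{proposition}\label{p:form}
There are a monomial $\Phi^\pi$ and a sign $\epsilon$, the sign independent
of $\beta$, such that
\[
Z^\pi=\frac{\epsilon\,\Phi^\pi q^{\kappa+\phi_0}}{h\,h_1^{1/2}\,\nabla}
\sum_{n\ge0}\frac{p_n}{\Delta^{2n}}\,h^n,\qquad E^{2n+1}p_n\in A,\qquad
p_0=\prod_{j>L}\ \sum_{m=0}^{\beta_j-1}s_j^{-m}.
\]
\end{proposition}
\proof By eq.~\eqref{e:JT}, the right side of eq.~\eqref{e:surg} is
$\pm h^{-1}h_1^{-1/2}\int q^Gf$ with
$f=q(1-t_1^{-1})\prod_r(1-u_r^{-1})\,T|_{x=1}$. In terms of
$\eta_r=\gamma_r-1$,
\begin{align*}
G={}&\tfrac12\sum_{i<j}l^{S^3}_{ij}\nu_i\nu_j+\tfrac12\sum_id_i\nu_i
+\tfrac14\sum_i(C_i\cdot c_i)\nu_i(\nu_i+2)\\
&+\tfrac14\eta\cdot B\eta+\tfrac12\eta\cdot\Big(v'+\sum_i\nu_iC_i\Big)
+\tfrac34\sigma+\tfrac12L^s .
\end{align*}
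Here $i,j$ run over $\cL\cup\cL'$, and $v'_r$ is $B_{rr}+1$ plus the odd
number $d$ of the $r$-th surgery component. Thus $v'\equiv v\pmod2$. The
critical point is $\eta=-B^{-1}v'-\sum_i\nu_ic_i$. By eq.~\eqref{e:lk} the
critical value is
\[
\tfrac12\sum_{i<j}l_{ij}\nu_i\nu_j
+\tfrac12\sum_i(d_i+c_i\cdot Bc_i-v'\cdot c_i)\,\nu_i
+\tfrac34\sigma+\tfrac12L^s-\tfrac14v'\cdot B^{-1}v' .
\]
Its quadratic part in $\alpha$ is the exponent on the left of
eq.~\eqref{e:surg}, and its linear part gives a monomial. Since $d_i$ is odd
and $c\cdot Bc-v'\cdot c\equiv\sum_rB_{rr}(c_r^2-c_r)\equiv0\pmod{2\Lambda}$
for every vector $c$ over $\Lambda$, its value at $\alpha=0$ is
$\kappa+\phi_0$ modulo $\Lambda$.

Put $u_r=\ust_rw_r$. The operator applied to $f$ in eq.~\eqref{e:int} sends
$w^n$, for an integer vector $n$, to
$q^{n\cdot\gamma^*(0)-n\cdot B^{-1}n}\in\Lambda[[h]]$. Its coefficient of
$h^k$ involves at most $2k$ derivatives at $w=1$. Therefore it sends
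$(w-1)^m$ into $h^{\lceil|m|/2\rceil}\Lambda[[h]]$. By
Proposition~\ref{p:rat} and Lemma~\ref{l:sub} it sends $f$ into
$\cR(D_0;A)$. The leading term is $Ep_0/D_0$, because by eq.~\eqref{e:lk} the
substitution $u=\ust$ turns the monomials $s_j$ of $\cL\cup\cL^s\subset S^3$
into those of $\cL\subset M$. It remains to use eq.~\eqref{e:E}, which
together with (A4) also shows that $D_0^2$ divides $E^2\Delta^2$ in $A$.\qed

\begin{proposition}\label{p:red}
The series $Z^\pi$ satisfy condition {\rm(2)} of Theorem~\ref{t:main}, and
condition {\rm(3)} for $j\ne1$, if the presentations on the two sides come
from the same braid.
\end{proposition}
\proof Condition (2) follows from Corollary~\ref{c:S3}(a). Let $\cL_j$ be
removable and $j\ne1$. Every factor of $E$ involves $t_1$, so
eq.~\eqref{e:E} and (A3) give $D_0|_{t_j=1}\not\equiv0$. Hence
Corollary~\ref{c:S3}(b) applies to $\cL\cup\cL^s$, and the substitutions
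$\alpha_j=\pm k$ commute with the transform. Since $\ffr$ is even in
$\alpha_j$, applying $\sum_\mu\mu\,(\cdot)|_{\alpha_j=\mu k}$ to
eq.~\eqref{e:surg} gives (3). The factor $s_j^{\mu k/2}$ comes from the
gaussian on its left side.\qed

\subsection{Comparison with the TCC invariant}

One would like to compute $\Ztr$ by averaging $J$ over the colors $\gamma$.
For a non-diagonal $B$ this does not converge in powers of $h$. It does
converge in powers of $1/\rho$ if we add $\rho$ to all the framings.

\begin{proposition}\label{p:tcc}
If $L=1$, then $Z^\pi$ is regular at $t_1=1$ and
$Z^\pi|_{t_1=q^{\alpha_1}}=\Ztr_{\alpha_1,\beta}(\cL\cup\cL',M)$.
\end{proposition}
\proof Fix $\beta$ and drop the index $1$ from $\alpha,a,t,C$. Write
$B=B^{\rm d}+B^{\rm o}$, where $B^{\rm d}$ is the diagonal part. Define a
series $f$ by
\[
\prod_r\{\gamma_r\}\;I(\cL\cup\cL^s,\cL')
=q^{\frac14\gamma\cdot B^{\rm o}\gamma+\frac12\alpha\,C\cdot\gamma}f(t,u).
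\]
Its denominators are powers of $D(t,u)$. In view of
eqs.~\eqref{e:tcc}, \eqref{e:int} and \eqref{e:surg}, it suffices to prove
for $S=B$ that
\begin{equation}\label{e:goal}
\det(-S)^{-1}\,q^{\frac14\alpha^2C\cdot S^{-1}C}\,\avv{\tilde\Psi}_S
=\big(e^{-\hbar\,\partial\cdot S^{-1}\partial}f\big)
\big(e^a,e^{-aS^{-1}C}\big).
\end{equation}
Here $\alpha=a/\hbar$, and both sides are expanded into formal sums of
monomials $a^i\hbar^n$ with $i,n\in\ZZ$. Regularity will follow because the
left side has no negative powers of $a$.

All entries of $C$ are non-zero, so $D(t,1)\not\equiv0$ by eq.~\eqref{e:D2}.
We may therefore apply Corollary~\ref{c:S3}(b) to all surgery components in
turn, and then Corollary~\ref{c:S3}(c):
\begin{equation}\label{e:weyl}
J=\sum_{\mu_r=\pm1}\Big(\prod_r\mu_r\Big)\,
I(\cL\cup\cL^s,\cL')\big|_{\gamma_r\to\mu_r\gamma_r}.
\end{equation}
On the right we expand first at $u=1$ and then at $a=0$. The coefficients of
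$a^i\hbar^n$ on both sides are polynomials in $\gamma$ which agree at positive
integers, so they are equal.

Now take $S=B+\rho\cdot1$ and $S_0=B^{\rm d}+\rho\cdot1$, with $1/\rho$ a
formal variable, and put $\delta=\det S/\det S_0=1+O(1/\rho)$. The average
of a monomial of degree $2m$ in $\gamma$ is $O(\rho^{-m})$. So we can average
any power series $g$ in $\gamma$ whose coefficients are formal sums of
monomials $a^i\hbar^n$. Completing the square gives
\begin{equation}\label{e:square}
\av{q^{\frac14\gamma\cdot B^{\rm o}\gamma+\frac12\alpha\,C\cdot\gamma}
g(\gamma)}_{S_0}
=\delta^{-1/2}\,q^{-\frac14\alpha^2C\cdot S^{-1}C}\,
\av{g(\gamma-\alpha S^{-1}C)}_S .
\end{equation}
To justify this, note that each coefficient in $1/\rho$ is a finite
$\CC[a,\hbar^{\pm1}]$-linear combination of coefficients of $g$. So it is
enough to take a monomial $g$. Then eq.~\eqref{e:square} is the expansion at
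$\rho=+\infty$ of an identity between convergent gaussian integrals with
$\hbar<0$. The same formula with $C=0$ and $\delta^{-3/2}$ holds for
$\avv{\cdot}$. Hence
\begin{align*}
\delta^{-3/2}\avv{\tilde\Psi}_S
&=\avv{q^{\frac14\sum_{r\ne r'}B_{rr'}\vec\gamma_r\cdot\vec\gamma_{r'}}
\tilde\Psi}_{S_0}
=\det(-S_0/2)\,\av{J\,{\textstyle\prod_r}\{\gamma_r\}}_{S_0}\\
&=\det(-S_0)\,\av{I\,{\textstyle\prod_r}\{\gamma_r\}}_{S_0}.
\end{align*}
The second equality is eq.~\eqref{e:resh} in polar coordinates: the weight of
the diagonal matrix $S_0$ is rotation invariant in each $\vec\gamma_r$, and
for one variable
$\avv{|\vec\gamma|^{2m}}_p=-\frac12\hbar p\,\av{\gamma^{2m+2}}_p$. The third
equality is eq.~\eqref{e:weyl}, since the weight is even in each $\gamma_r$.
Applying eq.~\eqref{e:square} with $g=f(e^a,e^{\hbar\gamma})$ to the last
average, we obtain eq.~\eqref{e:goal} as an identity of power series in
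$1/\rho$.

It remains to return to $\rho=0$. Let $\cO\subset\CC(\rho)$ be the algebra
generated by the entries of $S^{-1}$. It embeds into $\CC[[1/\rho]]$, and its
elements have no pole at $\rho=0$. At fixed $a$, the coefficient of $\hbar^n$
on the left of eq.~\eqref{e:goal} is an element $Y\in\cO[[a]]$. On the right
it has the form $X/D(e^a,e^{-aS^{-1}C})^m$ with $X\in\cO[[a]]$. We have
shown that
\[
D(e^a,e^{-aS^{-1}C})^m\,Y=X
\]
in $\CC[[a,1/\rho]]$, hence in $\cO[[a]]$. Set $\rho=0$. The first factor
becomes $D_0(e^a)^m\ne0$, and dividing by it gives eq.~\eqref{e:goal} for
$S=B$.\qed

\subsection{Uniqueness arguments}

\begin{lemma}\label{l:inj}
Suppose that $L=1$ or $s_j\ne1$. If $\Red_j^kF=0$ for all $k>0$, then $F=0$.
\end{lemma}
\proof Expand $F=\sum F_{m,n}a_j^m\hbar^n$. The coefficient of $\hbar^n$ in
$F|_{t_j=q^k}$ is the polynomial $g_n(k)=\sum_mF_{m,n-m}k^m$. If $L=1$, then
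$g_n$ vanishes at all $k>0$. Otherwise $s_j^kg_n(k)=g_n(-k)$ for all $k>0$,
and $s_j^k$ is not a rational function of $k$. In both cases $g_n=0$.\qed

Choose an auxiliary knot $\cL_0$. We say that a series $F$ \emph{fits}
$(\cL,\cL',M)$ if there is a series $F^+(t_0,t)$ such that, for all positive
integers $k_0,\ldots,k_L$, the following reductions are defined and
\begin{equation}\label{e:fit}
F=\Red_0^1F^+,\qquad
\Red_1^{k_1}\Red_0^{k_0}\Red_2^{k_2}\cdots\Red_L^{k_L}F^+
=\Ztr_{k,\beta}(\cL_0\cup\cL\cup\cL',M).
\end{equation}
Each reduction refers to the sublink of $\cL_0\cup\cL$ that is left when it
is applied, and each removes a removable component. By Lemma~\ref{l:inj},
\emph{at most one series fits}.

\begin{proposition}\label{p:inv}
The series $Z^\pi$ fits, for every $\cL_0$. Hence it is a topological
invariant $Z^{(1)}(\cL,\cL')$ of the triple $(\cL,\cL',M)$ with the marked
component $\cL_1$, independent of the orientation of $\cL'$.
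\end{proposition}
\proof Push $\cL_0$ into $S^3\setminus\cL^s$. Alexander's procedure braids it
around the axis of the given closed braid without moving that braid. Put the
endpoints of the new strands to the right of the old ones. We get a
presentation of $(\cL_0\cup\cL,\cL')$ based at $\cL_1$. Its series $F^+$
satisfies eq.~\eqref{e:fit} by Propositions~\ref{p:red}
and~\ref{p:tcc}.\qed

\begin{proposition}\label{p:base}
The invariant $Z^{(i)}(\cL,\cL')$ does not depend on the marked component
$\cL_i$.
\end{proposition}
\proof First let $L=2$ and $l=l_{12}\ne0$. Expand $Z^{(1)}$ in $a_2$ and then
in $a_1$, and expand $Z^{(2)}$ in the opposite order. Eliminating $\hbar$ in
favor of $\xi=a_1a_2/\hbar$, we get formal sums
\[
Z^{(1)}=\sum_{i,j}a_1^ia_2^j\,f_{ij}(\xi),\qquad
Z^{(2)}=\sum_{i,j}a_1^ia_2^j\,g_{ij}(\xi).
\]
A term $\xi^{-n}$ of $f_{ij}$ comes from $a_1^{i-n}a_2^{j-n}\hbar^n$, so
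$-1\le n\le j$. For $g_{ij}$ we have $-1\le n\le i$ in the same way. Thus
$f_{ij}$ and $g_{ij}$ are Laurent polynomials.

By Propositions~\ref{p:red} and~\ref{p:tcc}, both
$\Red_1^{\alpha_1}\Red_2^{\alpha_2}Z^{(1)}$ and
$\Red_2^{\alpha_2}\Red_1^{\alpha_1}Z^{(2)}$ equal $\Ztr$. As with
eq.~\eqref{e:weyl}, these identities extend from positive integer colors to
$\alpha_i=a_i/\hbar$. Their coefficients of $a_1^ia_2^j$ give
\[
e^{l\xi/2}f_{ij}(\xi)-(-1)^je^{-l\xi/2}f_{ij}(-\xi)
=e^{l\xi/2}g_{ij}(\xi)-(-1)^ie^{-l\xi/2}g_{ij}(-\xi).
\]
Since $e^{l\xi}$ is not rational, $f_{ij}=g_{ij}$. The common expansion
therefore has no negative powers of $a_1$ or $a_2$. It is the Taylor series
of both $Z^{(1)}$ and $Z^{(2)}$, so $Z^{(1)}=Z^{(2)}$.

In general, add an auxiliary knot. Reduce $Z^{(0)}(\cL_0\cup\cL,\cL')$ and
$Z^{(i)}(\cL_0\cup\cL,\cL')$ in all components except $\cL_0$ and $\cL_i$.
The results agree by the case just proved, so the two series are equal by
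Lemma~\ref{l:inj}. Hence
$Z^{(i)}(\cL,\cL')=\Red_0^1Z^{(i)}(\cL_0\cup\cL,\cL')$ does not depend
on~$i$.\qed

We define $\Zh_\beta(\cL,\cL',M)$ to be this common series if $L\ge1$, and to
be $\Ztr$ if $L=0$. By Propositions~\ref{p:red}, \ref{p:tcc}
and~\ref{p:base} it satisfies conditions (1)--(3). We define rational
functions $P_{\beta;n}$ by eq.~\eqref{e:Z}.

\section{Rational structure and integrality}\label{s:int}

\subsection{Symmetries and the leading term}

\begin{proposition}\label{p:sym}
Properties {\rm(4)} and {\rm(5)} hold. In Proposition~\ref{p:form},
$\epsilon=1$ and $\Phi^\pi=\Phi$.
\end{proposition}
\proof For $L=0$ there is nothing new, so let $L\geq1$. Reverse $\cL_j$, and
replace $F$ and $F^+$ by $-F|_{t_j\to1/t_j}$ and $-F^+|_{t_j\to1/t_j}$. By
eq.~\eqref{e:red}, this operation commutes with $\Red_i$ for $i\ne j$. It
does not change the result of $\Red_j$. For the last reduction in
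eq.~\eqref{e:fit}, this is because $\Ztr$ is odd in $k_1$. So the new series
fits the new link, and reversing $\cL_j$ turns $\Zh$ into
$-\Zh|_{t_j\to1/t_j}$. Reversing all of $\cL_0\cup\cL$ does not affect the
conditions~\eqref{e:fit}, so $\Zh(t^{-1})=(-1)^L\Zh(t)$. With (A2) this
proves (4).

By Proposition~\ref{p:form}, $P_{\beta;0}$ is $\epsilon\Phi^\pi/\Phi$ times
the product in (5). Both $P_{\beta;0}$ and this product are invariant under
$t\to t^{-1}$, so $\Phi^\pi=\Phi$. Setting all $\beta_j=1$ we see that
$\epsilon=P_0(\cL,\varnothing,M)$. Denote it by $\epsilon(\cL)$. If $L\ge2$
and $\cL_j$ is removable, then
$\Zh(\cL_{(j)},\varnothing,M)=\Red_j^1\Zh(\cL,\varnothing,M)$, and (A3) gives
$\epsilon(\cL)=\epsilon(\cL_{(j)})$. Hence
$\epsilon(\cL)=\epsilon(\cL_0\cup\cL)=\epsilon(\cL_0)$ for an auxiliary knot.
For a knot, the coefficient of $\alpha=a/\hbar$ in $\Zh$ is
$\epsilon h_1^{-3/2}$ by (A4), and in $\Ztr$ it is $h_1^{-3/2}$. So
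$\epsilon=1$.\qed

\subsection{Cancellation of the extra denominators}

\begin{proposition}\label{p:int}
Eq.~\eqref{e:Pp} holds with $P'_{\beta;n}\in A$, and
$\kappa-3\lcw(M)\in\Lambda$.
\end{proposition}
\proof For the moment define $P'_{\beta;n}$ by eq.~\eqref{e:Pp} with
$\kappa+\phi_0$ in place of $\phi$. If $L\ge1$, then
Propositions~\ref{p:form} and~\ref{p:sym} give
\begin{equation}\label{e:EP}
E^{2n+1}P'_{\beta;n}\in A
\end{equation}
for the product $E$ of \emph{every} presentation, based at any component.

\emph{The case $L\ge2$.} Take a presentation based at $\cL_1$. Its $E$ is a
product of binomials $1-t^e$ with $e_1\ne0$. Take a second presentation,
based at $\cL_2$. Slides shift the exponent vectors of its monomials
$\ust_r$ by arbitrary integer vectors, so we may assume that none of them is
parallel to any of the vectors $e$. The exponent vector of $t_2$ is not
parallel to them either. Two binomials $1-t^e$ and $1-t^{e'}$ with
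non-parallel exponents are coprime in the factorial ring $A$, since the
Newton polytope of a common divisor must be a point. Thus the two products
$E$ are coprime, and eq.~\eqref{e:EP} gives $P'_{\beta;n}\in A$.

\emph{The case $L=1$.} The linking form of $M$ is non-degenerate, and adding
a meridian changes a linking number by $1$. So there is a knot $\cL_0$ with
$l_{01}=1/o_1$. Put $\tau=t_1^{1/2o_1}$. By (A3),
$\nabla(\cL_0\cup\cL)|_{t_0=1}=\Delta(\cL)$. Apply the previous case and
Lemma~\ref{l:sub}, with $w=t_0^{1/2o_0}$, to
\[
\Zh_\beta(\cL,\cL',M)=\Red_0^1\Zh_\beta(\cL_0\cup\cL,\cL',M).
\]
We get $h\Zh_\beta(\cL,\cL',M)\in\cR(\Delta;\CC[\tau^{\pm1}])$, which means
that $(\tau-\tau^{-1})P_{\beta;n}$ is a Laurent polynomial in $\tau$. By (4)
it changes sign under $\tau\to\tau^{-1}$, so it vanishes at $\tau=\pm1$.
Hence $P_{\beta;n}$ and $P'_{\beta;n}$ are Laurent polynomials in $\tau$. The
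extreme coefficients of $E\in A$ are $\pm1$, so long division in
eq.~\eqref{e:EP} gives $P'_{\beta;n}\in A$.

\emph{The case $L=0$.} Add an unknot $\cL_1$ in a ball disjoint from $\cL'$.
It has $o_1=1$, $\Delta=h_1$ and $\Phi=1$, and it increases $\phi_0$ by
$\frac12$. We recover $\Ztr_\beta(\cL',M)$ by setting $t_1=q$. There
$h^{-1}q^{1/2}\nabla^{-1}=1/h_1$, so the previous case gives
\[
\Ztr_\beta(\cL',M)\in h_1^{-3/2}\,q^{\kappa+\phi_0}\,\Lambda[[h]].
\]

Finally, let $\cL'$ be empty in the last formula. By eq.~\eqref{e:cw}, the
coefficient of $h$ shows that $\kappa-3\lcw(M)\in\Lambda$. Since
$q^{\kappa-3\lcw}\in\Lambda[[h]]$ and $\Delta^2\in A$, we may replace
$\kappa$ by $3\lcw(M)$ in all three cases.\qed

\subsection{Dependence on the colors}

Call a family $g_\beta(t)$ of functions holomorphic at $t=1$ \emph{odd} if its
Taylor coefficients there are polynomials in $\beta$, odd in each $\beta_j$.

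\begin{proposition}\label{p:odd}
The families $P_{\beta;n}$ are odd.
\end{proposition}
\proof We begin with a remark on division. Suppose that $g_\beta$ and
$X\not\equiv0$ are holomorphic at $t=1$, that $X$ does not depend on $\beta$,
and that $Xg_\beta$ is odd. Then $g_\beta$ is odd. Indeed, if $X$ vanishes to
order $d$, then multiplication by $X$ maps $m$-jets injectively to
$(m+d)$-jets. So each Taylor coefficient of $g_\beta$ is a fixed linear
combination of those of $Xg_\beta$.

For $L=0$ the claim is a property of $\Ztr$. Otherwise take an auxiliary
knot. By (3), the series $\Zh_\beta(\cL_0\cup\cL,\cL',M)$ is obtained from
$\Zh(\cL_0\cup\cL\cup\cL',\varnothing,M)$ by reducing all components of
$\cL'$. By (A3), the latter series is regular along $\{t_j=1\text{ for all }
j>L\}$. Hence
\[
P_{\beta;n}(\cL_0\cup\cL,\cL',M)=\sum_{\mu_j=\pm1}
\Big(\prod_{j>L}\mu_j\,s_j^{\mu_j\beta_j/2}\Big)\,g(\mu\beta),
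\]
where $s_j$ refers to $\cL_0\cup\cL$ and $g$ is a polynomial whose
coefficients are rational functions independent of $\beta$. The sum becomes
an odd family after multiplication by a common denominator of these
coefficients. The left side is a Laurent polynomial by
Proposition~\ref{p:int}, so it is odd by the remark.

Now apply $\Red_0^1$. This expresses $P_{\beta;n}(\cL,\cL',M)$ as a finite
combination of $t_0$-derivatives of these odd families at $t_0=1$, with
rational coefficients independent of $\beta$. The remark applies once
more.\qed

\subsection{Final proofs}

\noindent{\em Proof of Theorem~\ref{t:main}.}
The invariants $\Zh$ of Section~\ref{s:surg} satisfy (1)--(3). Any family of
the form~\eqref{e:Z} with these properties equals $\Ztr$ for $L=0$. For
$L\ge1$ it satisfies eq.~\eqref{e:fit}, with $F^+$ its value on
$(\cL_0\cup\cL,\cL')$. This proves uniqueness.

Properties (4) and (5) are Proposition~\ref{p:sym}, and eq.~\eqref{e:Pp} is
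Proposition~\ref{p:int}. The latter also shows that $\phi\in\frac14\Lambda$,
so $q^\phi\in\ZZ[1/2h_1][[h]]$. The monomial $\Phi$ lies in
$\ZZ[t^{\pm1/2o}]$, and it lies in $\ZZ[t^{\pm1/o}]$ if all $\beta_j$ are
odd. Therefore eq.~\eqref{e:Pp} implies eq.~\eqref{e:ring} and the second
claim of (6).

By Proposition~\ref{p:odd}, the Taylor coefficients of $P_{\beta;n}$ are odd
polynomials in $\beta$. They belong to $\QQ[\beta]$ because their values at
positive integers are rational. The coefficients of $q^{-\phi}\Phi^{-1}$ in
powers of $h$ and $t-1$ belong to $\QQ[\beta]$ too, and hence so do the
Taylor coefficients of $P'_{\beta;n}$.\qed

\begin{remark}\rm
If $\Zh_\beta$ is extended to all integer colors as an odd function, then
eq.~\eqref{e:Pp} remains true. Indeed, $\beta_j\to-\beta_j$ changes $\phi$ by
an element of $\Lambda$ and multiplies $\Phi$ by $s_j^{-\beta_j}\in A$.
\end{remark}

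\begin{remark}\label{r:surg}\rm
The surgery formula of~\cite{RoII} states that eq.~\eqref{e:surg} relates the
invariants of $\cL\subset M$ and $\cL\cup\cL^s\subset S^3$ whenever no
$\ust_r$ equals $1$. To obtain it, add an auxiliary knot and slide it until
$C_0$ and $c_0$ have no zero entries. For $\cL_0\cup\cL$ the formula is then
our definition. By (A1) and (A3), $\nabla(\cL_0\cup\cL\cup\cL^s,S^3)$ does
not vanish identically along $\{t_0=1,\ u=\ust\}$. So we can apply
$\sum_\mu\mu\,(\cdot)|_{\alpha_0=\mu}$ under the transform, and by (2) and (3)
this erases $\cL_0$ on both sides.
\end{remark}

\end{document}
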